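\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}
\title{Optimal rates of convergence to equilibrium for a quantum Boltzmann equation for bosons at very low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the homogeneous Boltzmann equation for the phonons of a dilute Bose gas at very low temperature. We compute the semigroup of the linearised equation up to an error of order $t^{-5/2}$ in operator norm, and show that this order is optimal. This gives a necessary and sufficient condition on the data for each decay rate $t^{-\alpha}$, $0<\alpha\le 5/2$. For the nonlinear equation, we prove that every radial datum with finite number of particles and finite energy gives a unique solution, and that this solution converges to the Bose--Einstein distribution. We obtain the optimal rates and the asymptotic profile, with no smallness assumption.
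\end{abstract}

\noindent{\bf Keywords:} quantum Boltzmann equation, phonons, convergence to equilibrium, optimal algebraic decay.

\section{Introduction}

Below the condensation temperature, the excitations of a homogeneous dilute Bose gas exchange energy by splitting and merging. Their distribution $n(t,p)$ obeys (cf. \cite{KD}, \cite{EPV})
\begin{align}
\partial_t n&=\iint\big[R(p,p_1,p_2)-R(p_1,p,p_2)-R(p_2,p_1,p)\big]dp_1dp_2,\label{QBE}\\
R&=|\mathcal M|^2\delta(\omega-\omega_1-\omega_2)\delta(p-p_1-p_2)\big[n_1n_2(1+n)-(1+n_1)(1+n_2)n\big].\nonumber
\end{align}
The energy is conserved, and the Bose--Einstein distributions $(e^{\beta\omega}-1)^{-1}$ are stationary. At very low temperature one takes $\omega=c|p|$ and $|\mathcal M|^2$ proportional to $|p||p_1||p_2|$. Only this regime is considered here. The collision frequency then vanishes at $p=0$, and the linearised operator has no spectral gap.

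That operator was studied by Buot \cite{Buot} and in \cite{EPV}. Escobedo and Tran \cite{ET} solved the linearised equation in a weighted $L^2$ space. They proved convergence at the rate $t^{-1/2}$ under a condition on the data near $p=0$, and left open whether the rate or the condition is optimal. Escobedo \cite{Esc} extended their estimate, with the same rate, to the linearised system that includes the condensate.

For the nonlinear equation, Alonso, Gamba and Tran \cite{AGT} constructed radial solutions by means of moment estimates and a bound on $|p|^2n$. Convergence to equilibrium was obtained for discrete versions of the equation by Craciun and Tran \cite{CT}. To our knowledge it has not been proved for the continuous equation. Among related models, algebraic rates are known for binary collisions of bosons \cite{CL}, and stability of equilibria is known for some four-wave equations \cite{GLM}, \cite{EM}. If the term of (\ref{QBE}) that is linear in $n$ is dropped, the behaviour is different, since energy escapes to infinity \cite{ST}.

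\subsection{The reduced equations and the main results}

Since $\omega$ is linear in $|p|$, the three momenta in a collision are parallel, and each half-line evolves separately. Let $k$ be a constant multiple of $|p|$ and let $g=k^2n$. After a constant change of the time unit, (\ref{QBE}) reads (cf. \cite[Section 2]{AGT})
\begin{equation}\label{weak}
\frac d{dt}\int_0^\infty g\psi\,dk=2\iint_{\RR_+^2}x^2y^2z^2J(n)\,[\psi(z)-\psi(x)-\psi(y)]\,dxdy,
\end{equation}
where $z=x+y$ and $J(n)=n(x)n(y)-n(z)(1+n(x)+n(y))$. In strong form,
\begin{align}
\partial_tg&=Q(g):=k^2G(g)-\nu(g)g,\label{NL}\\
G(g)(k)&=2\int_0^kg(x)g(k-x)dx+4\int_0^\infty g(k+x)\big(x^2+g(x)\big)dx,\nonumber\\
\nu(g)(k)&=\frac{k^5}{15}+\int_0^\infty\big(16kx+8(k-x)_+^2\big)g(x)dx.\nonumber
\end{align}
We write $\|\cdot\|$ for the $L^2$ norm and $M_p(v)=\int_0^\infty k^p|v|dk$. To an energy $\cE=M_1(g)>0$ we associate
\begin{equation}\label{equil}
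g_\infty(k)=\frac{k^2}{e^{\beta k}-1},\qquad \frac{\pi^4}{15\beta^4}=\cE,\qquad \gamma=16\,\cE .
\end{equation}
The symmetry $n(t,k)\mapsto n(\lambda^{-5}t,\lambda k)$ allows us to take $\beta=2$, so that $\gamma=\pi^4/15$.

With this normalisation, put $n=n_\infty+n_\infty(1+n_\infty)\Omega$, where $n_\infty=g_\infty/k^2$, and $f=k\Omega/\sinh k$. The linearised equation is that of \cite{ET}:
\begin{gather}
\partial_tf=Ef:=-\Gamma f+Tf,\qquad Tf(k)=2\int_0^\infty K(k,y)f(y)dy,\label{LIN}\\
\Gamma(k)=\sinh k\int_0^\infty\big(\phi(|k-y|)+\phi(k+y)\big)\phi(y)dy,\nonumber\\
K(k,y)=ky\big(\phi(|k-y|)-\phi(k+y)\big),\qquad \phi(k)=\frac{k^2}{\sinh k}.\nonumber
\end{gather}
For non radial perturbations, $f$ also depends on $\vartheta=p/|p|$, which is a parameter in (\ref{LIN}). The space $L^2(\RR^3,dp/\sinh^2k)$ used for $\Omega$ in \cite{ET} becomes $\mathcal H=L^2(\RR_+\times\mathbb S^2)$. Let $P$ be the orthogonal projection on $\phi$ in the variable $k$, and let $\Pi=I-P$. The stationary state associated with $f_0$ is $Pf_0$.

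\begin{theorem}\label{ThL}
Let $\gamma=\pi^4/15$. There is a constant $C$ such that the following holds.

(i) For all $t\ge0$,
\begin{equation}\label{opnorm}
\big\|e^{tE}-P-\Pi\,e^{-\gamma kt}\,\Pi\big\|_{\mathcal H\to\mathcal H}\le C(1+t)^{-5/2}.
\end{equation}

(ii) Let $f_0\in\mathcal H$, $f(t)=e^{tE}f_0$ and $h_0=f_0-Pf_0$. For $t\ge1$,
\begin{equation}\label{profileL}
\|f(t)-Pf_0-e^{-\gamma kt}h_0\|\le Ct^{-3/4}\|e^{-\gamma kt}h_0\|+Ct^{-5/2}\|h_0\|.
\end{equation}
In particular $f(t)\to Pf_0$ and, for every $0<\alpha\le5/2$,
\begin{equation}\label{critL}
\|f(t)-Pf_0\|=O(t^{-\alpha})\iff\int_{\{k<r\}}|h_0|^2=O(r^{2\alpha})\ \text{ as }r\to0 .
\end{equation}

(iii) There is $f_0\in C_c^\infty(0,\infty)$ with $Pf_0=0$ and $\liminf_{t\to\infty}t^{5/2}\|f(t)\|>0$. Hence the exponent in (\ref{opnorm}) is optimal, and (\ref{critL}) fails for every $\alpha>5/2$.
\end{theorem}

\begin{remark}
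Theorem 1.2 of \cite{ET} gives $O(t^{-1/2})$ if $\int_0^1|f_0|^2k^{-1}dk<\infty$, or if $f_0$ has a limit $a$ at $k=0$. By (\ref{profileL}), the decay is $o(t^{-1/2})$ in the first case. In the second case $t^{1/2}\|f(t)-Pf_0\|_{L^2(\RR_+)}\to|a|/\sqrt{2\gamma}$, which confirms the formal argument at the end of Section 4 of \cite{ET}. If $f_0$ vanishes near $k=0$ and $Pf_0\neq0$, the exact rate is $t^{-3/2}$.
\end{remark}

We turn to the nonlinear equation. Let $X=L^1(\RR_+,(1+k)dk)$. A \emph{solution} of (\ref{NL}) is a non negative $g\in C([0,\infty);X)$ whose moments $M_p(g(t))$, $p\ge0$, are locally bounded on $(0,\infty)$, and which satisfies (\ref{NL}) in $X$ for $t>0$.

\begin{theorem}\label{ThNL}
Let $0\le g_0\in X$ have energy $\cE>0$, and let $g_\infty$ and $\gamma$ be given by (\ref{equil}).

(i) Equation (\ref{NL}) has a unique solution with $g(0)=g_0$. It conserves the energy and, as $t\to\infty$,
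\[
M_0(g(t)-g_\infty)\to0,\qquad M_1(g(t)-g_\infty)=o(t^{-1}).
\]

(ii) For every $0<\sigma\le2$,
\[
M_0(g(t)-g_\infty)=O(t^{-\sigma})\iff\int_0^rg_0\,dk=O(r^\sigma)\ \text{ as }r\to0 .
\]
In that case $M_1(g(t)-g_\infty)=O(t^{-1-\sigma})$ and
\begin{equation}\label{profileNL}
M_0\big(g(t)-g_\infty-e^{-\gamma kt}(g_0-g_\infty)\big)=o(t^{-\sigma}).
\end{equation}

(iii) If moreover $g_0\in L^2(\RR_+)$, then for every $0<\alpha\le5/2$,
\[
\|g(t)-g_\infty\|=O(t^{-\alpha})\iff\int_0^r|g_0-g_\infty|^2dk=O(r^{2\alpha})\ \text{ as }r\to0 .
\]
\end{theorem}

\begin{remark}
Suppose that $g_0(k)/k\to\theta\geq0$ as $k\to0$. This holds with $\theta=0$ whenever the initial distribution $n$ is bounded. Then (\ref{profileNL}) gives
\[
\lim_{t\to\infty}t^2M_0(g(t)-g_\infty)=\frac{|\theta-\beta^{-1}|}{(16\,\cE)^2}.
\]
The rates for $M_1$ are also optimal. Indeed, take $g_0=k^{\sigma-1}$ near $0$ if $\sigma<2$, and $g_0=0$ near $0$ if $\sigma=2$. Restricting (\ref{profileNL}) to $1/t<k<2/t$ gives $M_1(g(t)-g_\infty)\ge ct^{-1-\sigma}$ for large $t$.
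\end{remark}

\begin{remark}
On bounded sets of $k$, the norm in (iii) is equivalent to that of Theorem \ref{ThL}. So the criterion (\ref{critL}) persists for the nonlinear equation and large data. For non radial data, Theorem \ref{ThNL} applies on each half-line, with a temperature that depends on the direction. The constants in Theorem \ref{ThNL} depend on $g_0$, and our proofs do not make them explicit. We do not treat the full Bogoliubov dispersion law.
\end{remark}

Theorem \ref{ThL} rests on the fact that $K$ vanishes at the origin faster than $\Gamma$. For Theorem \ref{ThNL}, the main difficulty is to prevent particles from accumulating near $k=0$, which the entropy does not exclude. This is done with a time dependent test function. The entropy then gives convergence, and the linear theory gives the rate. The moment estimates follow \cite{AGT}. To pass from the Hilbert space to $L^1$ we split the linearised operator as in Mouhot \cite{Mou} and Gualdani, Mischler and Mouhot \cite{GMM}.

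Section \ref{S2} contains estimates on $E$, and Section \ref{S3} the proof of Theorem \ref{ThL}. Equation (\ref{NL}) is solved in Section \ref{S4}. Convergence is proved in Section \ref{S5}, and the rates in Section \ref{S6}. The Appendix collects the bounds on the kernels and two elementary lemmas. Throughout, $\beta=2$ and
\[
\kappa_j(t)=\min(t^{-1/2},t^{-j}),\qquad(\kappa_j*y)(t)=\int_0^t\kappa_j(t-s)y(s)ds .
\]

\section{Properties of the operator $E$}\label{S2}

In this section and the next we work in $L^2(\RR_+)$ and write $A=-E$. By Lemma \ref{LGK},
\begin{equation}\label{Tbound}
|Th(k)|\le Ck^2M_1(h),\qquad|Th(k)|\le CkM_2(h),\qquad\|Th\|\le CM_2(h),
\end{equation}
and $Z=T\Gamma^{-1}$ is a Hilbert--Schmidt operator. Hence $A$ is self-adjoint on $D=\{h\in L^2:\Gamma h\in L^2\}$. We use the following result from \cite[Lemma 2.2 and Corollary 2.1]{ET}: if $\int\Gamma h^2<\infty$, then $\langle Ah,h\rangle\ge0$, and $Ah=0$ if and only if $h\in\RR\phi$. The solution constructed in \cite{ET} is $e^{-tA}f_0$, by the uniqueness proved there.

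\begin{lemma}\label{LFred}
For all $h\in D$,
\begin{equation}\label{F1}
\|\Pi h\|\le C\|\Gamma^{-1}Ah\|.
\end{equation}
If moreover $h\perp\phi$, then
\begin{equation}\label{F2}
\|\Gamma h\|\le C\|Ah\|,\qquad M_1(h)\le CM_0(Ah).
\end{equation}
\end{lemma}

\begin{proof}
The functions $k/\Gamma$, $k^2/\Gamma$ and $\phi/\Gamma$ belong to $L^2\cap L^\infty$. If $v\in L^2$ and $v=Zv$, then $|v|\le Ck^2\|v\|$ by (\ref{Tbound}). So $v/\Gamma\in D$ and $A(v/\Gamma)=0$. Therefore $\ker(I-Z)=\RR\,\Gamma\phi$. By the Fredholm alternative, $I-Z^*=I-\Gamma^{-1}T$ has closed range and a one dimensional kernel, which must be $\RR\phi$. This gives (\ref{F1}).

The range of $I-Z$ is closed too, and $\langle\Gamma\phi,\phi/\Gamma\rangle\ne0$. Hence
\[
\|v\|\le C\|(I-Z)v\|+C|\langle v,\phi/\Gamma\rangle|,\qquad v\in L^2 .
\]
The choice $v=\Gamma h$ gives the first inequality in (\ref{F2}). Next take $v=Th=\Gamma h-Ah$. Then $(I-Z)v=ZAh$ and $\langle v,\phi/\Gamma\rangle=-\langle Ah,\phi/\Gamma\rangle$. By (\ref{Tbound}), $\|ZAh\|\le CM_0(Ah)$, and so $\|Th\|\le CM_0(Ah)$. We conclude since $M_1(h)=\int(k/\Gamma)|Ah+Th|dk$.
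\end{proof}

\begin{lemma}\label{Lweak}
Let $h_0\perp\phi$ and $h(t)=e^{-tA}h_0$. For all $t>0$,
\begin{equation}\label{M1h}
M_1(h(t))\le C\kappa_{3/2}(t)\|h_0\|,\qquad M_1(\partial_th(t))\le Ct^{-5/2}\|h_0\| .
\end{equation}
If $\chi\in L^2$ and $|\chi(k)|\le Nk$, then
\begin{equation}\label{t3}
M_1(e^{-tA}\Pi\chi)\le CNt^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|h_0\|=1$. For $j=1,2$, the spectral theorem and (\ref{F2}) give $\|A^jh\|\le Ct^{-j}$ and $\|\Gamma A^jh\|\le Ct^{-j-1}$. We split the integral at $k=1/t$ and use $\Gamma\ge\gamma k$:
\[
M_0(A^jh)\le t^{-1/2}\|A^jh\|+Ct^{1/2}\|\Gamma A^jh\|\le Ct^{-j-1/2}.
\]
By (\ref{F2}), $M_1(A^{j-1}h)\le Ct^{-j-1/2}$. Since $k^2/\Gamma\in L^1$, we also have $M_1(h)^2\le C\|h\|\|\Gamma h\|\le C/t$. This proves (\ref{M1h}).

By duality, (\ref{M1h}) gives $\|e^{-tA/2}\Pi\chi\|\le CNt^{-3/2}$. A second application of (\ref{M1h}), on the remaining time $t/2$, gives (\ref{t3}).
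\end{proof}

\section{Rate of decay for the linearised equation}\label{S3}

\begin{proof}[Proof of Theorem \ref{ThL}]
It is enough to prove (\ref{opnorm}) and (\ref{profileL}) in $L^2(\RR_+)$, since they may then be integrated in $\vartheta$. Let $h_0\perp\phi$, $\|h_0\|=1$, $h(t)=e^{-tA}h_0$ and $t\ge1$.

\textit{Step 1.} Put
\begin{equation}\label{DuhL}
r(t)=h(t)-e^{-t\Gamma}h_0=\int_0^te^{-(t-s)\Gamma}Th(s)ds .
\end{equation}
Then $r(t)\in D$ and $Ar=-\partial_tr+Te^{-t\Gamma}h_0$. By (\ref{Tbound}) and (\ref{mult}),
\[
\|\Gamma^{-1}Te^{-t\Gamma}h_0\|\le CM_2(e^{-t\Gamma}h_0)\le C\|k^2e^{-t\Gamma}\|\le Ct^{-5/2}.
\]
We have $\partial_tr=Th(t)-\Gamma r$. An integration by parts in $s$ on $(t/2,t)$ gives
\[
\partial_tr=e^{-t\Gamma/2}Th(t/2)+\int_{t/2}^te^{-(t-s)\Gamma}T\partial_sh(s)ds-\Gamma\int_0^{t/2}e^{-(t-s)\Gamma}Th(s)ds .
\]
Using the first bound in (\ref{Tbound}), then (\ref{mult}) and (\ref{M1h}), we obtain
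\[
\|\Gamma^{-1}\partial_tr\|\le Ct^{-3}+C\int_{t/2}^t\kappa_{3/2}(t-s)s^{-5/2}ds+Ct^{-5/2}\int_0^\infty\kappa_{3/2}(s)ds\le Ct^{-5/2}.
\]
By (\ref{F1}), $\|\Pi r(t)\|\le Ct^{-5/2}$. Now $\Pi r(t)=h(t)-\Pi e^{-t\Gamma}h_0$, and by (\ref{replace}) we may replace $\Gamma$ by $\gamma k$. This proves (\ref{opnorm}) for $t\ge1$. For $t\le1$ it is trivial.

\textit{Step 2.} Since $\phi\le k$, splitting the integral at $k=t^{-1/2}$ gives
\[
|\langle\phi,e^{-\gamma kt}h_0\rangle|\le t^{-3/4}\|e^{-\gamma kt}h_0\|+Ce^{-\gamma\sqrt t}.
\]
Together with (\ref{opnorm}) this yields (\ref{profileL}). Then (\ref{critL}) follows from Lemma \ref{LLap}.

\textit{Step 3.} Let $\ell(h)=-4\langle k\phi',h\rangle$. If $M_1(h)<\infty$, then $k^{-2}Th(k)\to\ell(h)$ as $k\to0$, by dominated convergence. By (\ref{M1h}),
\[
\Lambda(h_0)=\int_0^\infty\ell(e^{-sA}h_0)ds
\]
is a bounded linear form on $\phi^\perp$. The function $w=\Pi(k\phi')$ is non zero and belongs to $D$, and $\Lambda(Aw)=\ell(w)=-4\|w\|^2$. Hence $\Lambda\neq0$, and by density there is $h_0\in C_c^\infty(0,\infty)\cap\phi^\perp$ with $\Lambda(h_0)\ne0$. For this datum, (\ref{DuhL}) and dominated convergence give
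\[
\lim_{t\to\infty}t^2h(t,x/t)=\Lambda(h_0)\,x^2e^{-\gamma x},\qquad x>0 .
\]
Since $t^5\|h(t)\|^2=\int|t^2h(t,x/t)|^2dx$, Fatou's lemma proves (iii).
\end{proof}

\section{Existence and uniqueness of global solutions}\label{S4}

We write $Q(g)=Fg+B(g,g)$, where $B$ is bilinear and symmetric and
\[
Fv(k)=4k^2\int_k^\infty(y-k)^2v(y)dy-\frac{k^5}{15}v(k).
\]
For $p\ge0$ we have $\sgn(v)Fv\le F|v|$ and
\begin{gather}
\int k^pF|v|\,dk=-c_pM_{p+5}(v),\qquad c_p=\frac1{15}-\frac8{(p+3)(p+4)(p+5)},\label{Fp}\\
M_p(B(v,w))\le C_p\big(M_0(v)M_{p+2}(w)+M_{p+2}(v)M_0(w)\big).\label{Bp}
\end{gather}
Notice that $c_p$ has the sign of $p-1$. Moreover, as in \cite{ST},
\begin{gather}
\int\psi B(g,g)dk=4\iint_{y<x}H_\psi(x,y)g(x)g(y)dxdy,\label{Bweak}\\
H_\psi=(x+y)^2\psi(x+y)+(x-y)^2\psi(x-y)-2(x^2+y^2)\psi(x)-4xy\psi(y).\nonumber
\end{gather}
By interpolation and (\ref{Bp}), a solution is $C^1$ in $t>0$ with values in every $L^1((1+k^p)dk)$. This justifies the computations below. The choice $\psi=k$ shows that the energy is conserved.

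\begin{lemma}\label{Lmom}
Every solution with energy at most $\cE$ satisfies, for $p\ge2$,
\begin{equation}\label{mom}
M_p(g(t))\le C_{p,\cE}\big(1+t^{-(p-1)/5}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\psi=k^p$, $H_\psi\le(x+y)^{p+2}+(x-y)^{p+2}-2x^{p+2}\le Cx^py^2$. Hence $M_p'\le CM_2M_p-c_pM_{p+5}$. H\"older's inequality and $M_1\le\cE$ give
\[
M_p'\le CM_p^{1+1/(p-1)}-cM_p^{1+5/(p-1)},
\]
and (\ref{mom}) follows by comparison.
\end{proof}

\begin{proposition}\label{Pexist}
For every $0\le g_0\in X$, equation (\ref{NL}) has a unique solution with $g(0)=g_0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Stability.} Let $W=1+k-\sqrt k$, so that $(1+k)/2\le W\le1+k$. Suppose that $g$ and $\tilde g$ satisfy (\ref{mom}), have bounded $M_0$ on $[0,\tau]$, and solve (\ref{NL}) up to errors whose difference is $e$. Then $u=g-\tilde g$ solves $\partial_tu=Fu+B(g+\tilde g,u)+e$. By (\ref{Fp}) and (\ref{Bp}),
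\begin{align*}
\frac d{dt}\int W|u|\le{}&\tfrac1{15}M_5(u)-|c_{1/2}|M_{11/2}(u)+C\big(M_2(u)+M_3(u)\big)\\
&+C(1+t^{-2/5})M_0(u)+\int W|e| .
\end{align*}
The first line is at most $CM_0(u)$. Since $t^{-2/5}$ is integrable at $0$, Gronwall's lemma gives
\begin{equation}\label{stab}
\sup_{[0,\tau]}\|u\|_X\le C\Big(\|u(0)\|_X+\int_0^\tau\|e\|_Xdt\Big).
\end{equation}
Uniqueness follows.

\textit{Step 2: Existence.} For $L\ge1$, restrict the integral in (\ref{weak}) to $z<L$ and take the datum $g_0\mathbf 1_{k<L}$. This is an ordinary differential equation in $L^1(0,L)$ with bounded linear and bilinear terms. It has the form $\partial_tg=\mathbf 1_{k<L}k^2G(g)-\nu_L(g)g$ with $|\nu_L(g)|\le C_L(1+M_0(g))$. So it has a local non negative solution $g_L$, which conserves energy. Extended by zero, $g_L$ solves $\partial_tg_L=Q(g_L)-e_L$, where
\[
\int\psi e_L\,dk=2\iint_{z>L}z^2g_L(x)g_L(y)[\psi(z)-\psi(x)-\psi(y)]dxdy .
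\]
This is non negative for $\psi=k^p$, $p\ge2$, so (\ref{mom}) holds for $g_L$. For $\psi=1$ we have $H_\psi\le0$, and we get $M_0'\le M_5/15+8M_2M_0$. By (\ref{mom}), $M_2$ and $M_5$ are integrable at $t=0$. Hence $g_L$ is global, and $M_0(g_L)$ is bounded on $[0,\tau]$ uniformly in $L$. Finally,
\[
\|e_L\|_X\le CL^{-1}M_0(g_L)M_4(g_L)\le C_\tau L^{-1}t^{-3/5}\quad\text{on }(0,\tau].
\]
By (\ref{stab}), $g_L$ converges in $C([0,\tau];X)$ as $L\to\infty$. By (\ref{mom}), it converges in every $L^1((1+k^p)dk)$, locally uniformly in $t>0$. The limit is therefore a solution.
\end{proof}

\section{Convergence to equilibrium}\label{S5}

From now on $g$ is the solution with datum $g_0$. We first control the number of particles with small momentum.

\begin{lemma}\label{Llow}
We have $\sup_{t\geq0}M_0(g(t))<\infty$. Moreover, for all $\delta>0$,
\[
\limsup_{t\to\infty}\int_0^\delta g(t,k)dk\le C\delta .
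\]
\end{lemma}

\begin{proof}
Let $\psi=(1+\lambda k)^{-2}$ with $\lambda>0$. The function $\xi\mapsto\xi\psi(\sqrt\xi)$ is concave, since its derivative is $(1+\lambda\sqrt\xi)^{-3}$. As $\psi$ is decreasing, for $y<x$ we get
\[
(x+y)^2\psi(x+y)+(x-y)^2\psi(x-y)\le2(x^2+y^2)\psi\big(\sqrt{x^2+y^2}\big)\le2(x^2+y^2)\psi(x).
\]
Hence $H_\psi\le-4xy\psi(y)\le-2xy(\psi(x)+\psi(y))$. Using (\ref{Bweak}) for $B$, and $k^2\psi\le\lambda^{-2}$ for $F$, we obtain
\[
\int\psi Q(g)dk\le-8\cE\int k\psi g\,dk+\frac4{3\lambda^2}M_3(g).
\]
Fix $t\ge1$ and let $\lambda(s)=\delta^{-1}+4\cE(t-s)$ for $1\le s\le t$. Then $\partial_s\psi\le8\cE k\psi$, so $\frac d{ds}\int\psi g\le C\lambda(s)^{-2}$ by (\ref{mom}). Integration in $s$ gives
\[
\frac14\int_0^\delta g(t,k)dk\le\int_0^\infty\frac{g(1,k)\,dk}{(1+4\cE(t-1)k)^2}+C\delta .
\]
The last integral is bounded and tends to zero as $t\to\infty$. Both claims follow, since $\int_1^\infty g\le\cE$.
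\end{proof}

Put $q=n/(1+n)\in[0,1)$ and
\[
\cD(g)=\iint_{\RR_+^2}x^2y^2z^2(1+n(z))\big(q(x)q(y)-q(z)\big)^2dxdy,\qquad z=x+y .
\]
The next lemma is a form of the $H$-theorem. We justify it by the usual device of adding a small positive function to $n$.

\begin{lemma}\label{LH}
We have $\int_1^\infty\cD(g(t))dt<\infty$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$, $\tilde n=n+\varepsilon e^{-k}$ and $\tilde q=\tilde n/(1+\tilde n)$. The function $s(n)=(1+n)\log(1+n)-n\log n$ satisfies $0\le s(n)\le kn-\log(1-e^{-k})$. So $S_\varepsilon=\int k^2s(\tilde n)dk$ is bounded uniformly in $t$ and $\varepsilon$. Since $0\le s'(\tilde n)=-\log\tilde q\le k+\log(2/\varepsilon)$, we may use $\psi=s'(\tilde n)$ in (\ref{weak}):
\[
S_\varepsilon'=2\iint x^2y^2z^2J(n)\log\frac{\tilde q(x)\tilde q(y)}{\tilde q(z)}dxdy .
\]
We have
\[
|J(\tilde n)-J(n)|\le C\varepsilon\big[e^{-z}+e^{-x}(n(y)+n(z))+e^{-y}(n(x)+n(z))\big].
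\]
Replacing $J(n)$ by $J(\tilde n)$ thus costs at most $C\varepsilon\log(2/\varepsilon)(1+M_0(g)+M_3(g))$. On the other hand,
\[
J(\tilde n)=(1+\tilde n(x))(1+\tilde n(y))(1+\tilde n(z))\big(\tilde q(x)\tilde q(y)-\tilde q(z)\big),
\]
and $(\xi-\zeta)\log(\xi/\zeta)\ge(\xi-\zeta)^2$ for $\xi,\zeta\in(0,1]$. Therefore $S_\varepsilon'\ge2\cD(k^2\tilde n)-C\varepsilon\log(2/\varepsilon)$ for $t\ge1$. We integrate on $(1,\tau)$, let $\varepsilon\to0$ using Fatou's lemma, and then let $\tau\to\infty$.
\end{proof}

\begin{lemma}\label{Lcomp}
Suppose that $g_j\ge0$, $M_1(g_j)=\cE$, $M_0(g_j)+M_2(g_j)\le C$ and $\cD(g_j)\to0$. Then $M_1(g_j-g_\infty)\to0$.
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence, so we may assume that $q_j\to q$ weakly-$*$ in $L^\infty$. By hypothesis,
\begin{equation}\label{Cauchy}
q_j(x)q_j(y)-q_j(x+y)\to0\quad\text{in }L^2_{loc}((0,\infty)^2).
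\end{equation}

\textit{Step 1.} If $q=0$, then $q_j\to0$ in $L^1_{loc}$ because $q_j\ge0$. Otherwise, choose a compact interval $I\subset(0,\infty)$ with $\int_Iq>0$, and integrate (\ref{Cauchy}) over $y\in I$. This shows that $q_j$ converges in $L^1_{loc}$ to $q(x)=\int_{x+I}q\big/\int_Iq$. So $q$ is continuous on $[0,\infty)$, $q(0)=1$ and $q(x)q(y)=q(x+y)$. Hence $q=e^{-\beta'x}$ with $\beta'\ge0$. We extract a subsequence that converges almost everywhere. Fatou's lemma and the bound on $M_0$ exclude $\beta'=0$. In both cases, $g_j\to g_*=k^2/(e^{\beta'k}-1)$ almost everywhere, for some $\beta'\in(0,\infty]$.

\textit{Step 2.} Fix $\delta\in(0,1)$. By Chebyshev's inequality there is $L$, independent of $j$, such that $n_j\le L$ on a set $I_j\subset[\delta/4,\delta/2]$ of measure at least $\delta/8$. Let $U_j=\{z\ge\delta:n_j(z)\ge2L+1\}$. For $z\in U_j$ and $x\in I_j$,
\[
q_j(z)-q_j(x)q_j(z-x)\ge q_j(z)-q_j(x)\ge\frac1{2L+2}.
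\]
Hence $\int_{U_j}g_j\le C_\delta\cD(g_j)\to0$. On $[\delta,1/\delta]\setminus U_j$ the functions $g_j$ are uniformly bounded. So $g_j\to g_*$ in $L^1(\delta,1/\delta)$. The energy of $g_j$ outside this interval is at most $C\delta$. Therefore $M_1(g_j-g_*)\to0$. In particular $M_1(g_*)=\cE$, and so $g_*=g_\infty$.
\end{proof}

\begin{corollary}\label{Cconv}
As $t\to\infty$, $g(t)\to g_\infty$ in $X$.
\end{corollary}

\begin{proof}
Let $t_j\to\infty$. By Lemma \ref{LH} there are times $s_j$ with $s_j-t_j\to0$ and $\cD(g(s_j))\to0$. By Lemmas \ref{Lmom} and \ref{Llow}, we may apply Lemma \ref{Lcomp} to $g(s_j)$, and $M_1(\partial_tg)$ is bounded for $t\ge1$. So $M_1(g(t_j)-g_\infty)\to0$. Finally,
\[
M_0(g(t)-g_\infty)\le\int_0^\delta(g(t)+g_\infty)dk+\delta^{-1}M_1(g(t)-g_\infty),
\]
and we conclude by Lemma \ref{Llow}.
\end{proof}

\section{Rate of decay for the nonlinear equation}\label{S6}

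Let $u=g-g_\infty$ and $u_0=g_0-g_\infty$. Since $\int ku\,dk=0$, Lemma \ref{LcK} gives
\begin{gather}
\partial_tu=-\Gamma u+\cK u+k^2\rho,\qquad\cK=\mu T\mu^{-1},\qquad\mu(k)=\frac k{\sinh k},\label{equ}\\
\rho=2\int_0^ku(x)u(k-x)dx+4\int_0^\infty u(k+x)u(x)dx-\frac{8u(k)}{k^2}\int_0^k(k-x)^2u(x)dx .\nonumber
\end{gather}
We put
\[
a(t)=M_0(u(t)),\qquad b(t)=M_1(u(t))+M_4(u(t)).
\]
The function $a$ is bounded and tends to zero. By (\ref{mom}), $b$ is integrable on $(0,1)$ and bounded on $[\tau,\infty)$ for every $\tau>0$. For $p\geq0$,
\begin{equation}\label{rho}
M_p(\rho)\le C_p\,a\,M_p(u).
\end{equation}

\begin{lemma}\label{Lkey}
Let $0\le\sigma\le2$ and suppose that $\int_0^rg_0=O(r^\sigma)$. As $t\to\infty$,
\begin{align}
b&\le O(t^{-1-\sigma})+C\kappa_2*(ab),\label{b2}\\
b&\le O(t^{-1-\sigma})+C\kappa_3*(a^2+ab).\label{b3}
\end{align}
For every $g_0$, (\ref{b2}) holds with $o(t^{-1})$ as its first term.
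\end{lemma}

\begin{proof}
We have $\partial_tg\le k^2G(g)$, and $M_0(G(g))\le C(M_0(g)^2+M_3(g))$ is integrable on $(0,1)$. Hence $\int_0^r|u(1,k)|dk=O(r^\sigma)$. In this proof we move the origin of time to $t=1$, so that all moments are bounded. By Lemma \ref{LLap},
\[
\eta(t):=\int ke^{-\gamma kt}|u(0,k)|dk+(1+t)^{-3}
\]
is $O(t^{-1-\sigma})$, and it is always $o(t^{-1})$. By Lemma \ref{Lconv}, the same is true of $\kappa_3*\eta$.

\textit{Step 1: High moments.} By (\ref{Kp}), (\ref{rho}) and $\Gamma\ge k^5/15$,
\[
\frac d{dt}M_4(u)\le-c_4M_9(u)+C\big(M_1(u)+M_6(u)\big)\le-M_4(u)+CM_1(u).
\]
Therefore
\begin{equation}\label{slave}
b\le M_1(u)+Ce^{-t}+C\kappa_3*M_1(u).
\end{equation}

\textit{Step 2: An auxiliary equation.} By (\ref{Kp}) with $p=0$ and $p=2$, and since $\frac8{210}<\frac23\cdot\frac1{15}$, we may fix $L\ge1$ such that
\begin{equation}\label{diss}
\int(1+k^2)|\cK(k,y)|dk\le\tfrac23\,y^2\,\Gamma(y),\qquad y>L .
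\end{equation}
Let $v$ solve
\[
\partial_tv=-\Gamma v+\cK(\mathbf 1_{k>L}v)+k^2\rho,\qquad v(0)=u(0).
\]
The equation is closed on $k>L$. There, by (\ref{diss}) and $\int_0^\infty\Gamma e^{-t\Gamma}dt=1$, its Duhamel form is a strict contraction in $L^1((0,\tau)\times(L,\infty),k^2\Gamma\,dtdk)$. On $k\le L$, Duhamel's formula then gives $v$ explicitly. So $v$ exists and, for every $\tau$, belongs to
\[
\mathcal Y=\big\{v\in C([0,\tau];L^1((1+k^2)dk)):\ (1+k^2)\Gamma v\in L^1((0,\tau)\times\RR_+)\big\}.
\]
By (\ref{diss}), $V=\int_L^\infty k^2|v|dk$ satisfies $V'\le-cV+M_4(\rho)$. For $k\le L$, (\ref{Kpt}) gives
\[
|v(t,k)|\le e^{-\gamma kt}|u(0,k)|+k^2\int_0^te^{-\gamma k(t-s)}\big(CV(s)+|\rho(s,k)|\big)ds .
\]
We multiply by $k$ and integrate, using $k^3e^{-\gamma kt}\le C\kappa_j(t)k^{3-j}$ on $(0,L)$ for $j=2,3$. With $Y=M_1(v)+M_2(v)$, this yields
\begin{equation}\label{Y}
Y\le C\eta+C\kappa_j*\big(M_{3-j}(\rho)+M_4(\rho)\big),\qquad j=2,3 .
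\end{equation}

\textit{Step 3: The remainder.} The function $w=u-v\in\mathcal Y$ solves
\begin{equation}\label{eqw}
\partial_tw=-\Gamma w+\cK w+\cK(\mathbf 1_{k\le L}v),\qquad w(0)=0 .
\end{equation}
This problem has at most one solution in $\mathcal Y$. Indeed, by (\ref{diss}) and (\ref{Kp}), the difference $d$ of two solutions satisfies $\frac d{dt}\int(1+k^2)|d|\le C\int(1+k^2)|d|$.

Let $\chi=T(\mathbf 1_{k\le L}v/\mu)$. By (\ref{Tbound}), $\chi$ is continuous in time with values in $L^2$, and
\[
\|\chi\|\le CY,\qquad|\chi(k)|\le CkY .
\]
Put $f(t)=\int_0^te^{-(t-s)A}\chi(s)ds$. Since $A$ is self-adjoint and non negative, $f\in C([0,\tau];L^2)\cap L^2(0,\tau;D)$ and $\partial_tf=-Af+\chi$. As $\mu$ decays exponentially, $\mu f\in\mathcal Y$, and $\mu f$ solves (\ref{eqw}). Hence $w=\mu f$.

We estimate the two components of $f$. By (\ref{t3}) for $t-s\ge1$, and by the $L^2$ bound on $\chi$ for $t-s\le1$, we have $M_1(\mu\Pi f)\le C\kappa_3*Y$. Since $k\mu=\phi$ and $\int ku=0$, we have $\langle f,\phi\rangle=\int kw=-\int kv$, and so $M_1(\mu Pf)\le CY$. Therefore
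\[
M_1(u)\le CY+C\kappa_3*Y .
\]
We combine this with (\ref{slave}) and (\ref{Y}), and use $\kappa_3*\kappa_j\le C\kappa_j$:
\[
b\le C(\eta+\kappa_3*\eta)+C\kappa_j*\big(M_{3-j}(\rho)+M_4(\rho)\big),\qquad j=2,3.
\]
The lemma follows from (\ref{rho}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThNL}]
(i) In view of Proposition \ref{Pexist} and Corollary \ref{Cconv}, only the rate remains to be proved. By (\ref{b2}) and Lemma \ref{Lconv}(b), $b=O(t^{-1})$. Then $ab=o(t^{-1})$, and the last assertion of Lemma \ref{Lkey} gives $b=o(t^{-1})$.

(ii) By Lemma \ref{Llow}, $\nu(g)\le Ck$ for $k\le1$, so $g(t,k)\ge e^{-Ckt}g_0(k)$ there. Hence $\int_0^{1/t}g_0\le Ca(t)+Ct^{-2}$ for $t\geq1$, and the condition on $g_0$ is necessary.

Suppose now that it holds. Let $\varsigma=k^{-2}\cK u+\rho$, so that
\begin{equation}\label{DuhNL}
u(t)=e^{-t\Gamma}u_0+\cR(t),\qquad\cR(t)=\int_0^tk^2e^{-(t-s)\Gamma}\varsigma(s)ds .
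\end{equation}
By (\ref{Kpt}) and (\ref{rho}), $M_0(\varsigma)\le C(b+a^2)$. So, by (\ref{mult}),
\begin{equation}\label{R1}
M_0(\cR)\le C\kappa_2*(b+a^2).
\end{equation}
By (\ref{b2}) and Lemma \ref{Lconv}(b), $b=O(t^{-\min(1+\sigma,2)})$, and in particular $b=O(t^{-\sigma})$. Lemma \ref{LLap}, (\ref{DuhNL}) and (\ref{R1}) then give $a\le O(t^{-\sigma})+C\kappa_2*a^2$. Hence $a=O(t^{-\sigma})$, by Lemma \ref{Lconv}(b) again. If $\sigma>1$, then $a^2+ab=O(t^{-2\sigma})$ and we apply (\ref{b3}). In all cases,
\begin{equation}\label{bfinal}
b=O(t^{-1-\sigma}).
\end{equation}

It remains to prove (\ref{profileNL}). By (\ref{replace}) it is enough to show that $M_0(\cR)=o(t^{-\sigma})$. For $\sigma<2$ this follows from (\ref{R1}), since $b+a^2=o(t^{-\sigma})$. For $\sigma=2$ we have $M_0(\varsigma)=O(t^{-3})$, so $\varsigma\in L^1(\RR_+^2)$ and the times $s>t/2$ contribute $O(t^{-3})$. For $s<t/2$ we have $t^2k^2e^{-(t-s)\Gamma}\le(kt)^2e^{-\gamma kt/2}$, which is bounded and tends to zero for each $k$. We conclude by dominated convergence.

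(iii) Let $N(t)=\|u(t)\|$. We first check that $N$ is locally bounded. Freeze one factor $u$ in each term of $\rho$, choosing the one under the integral in the last term. By Young's inequality, we obtain a linear operator of norm at most $Ca$ on both $L^1$ and $L^2$. Then (\ref{DuhNL}) becomes a linear Volterra equation for $u$, with kernel bounded by $C\kappa_2$. Its source term is locally bounded in $L^1\cap L^2$, by (\ref{Kpt}), (\ref{mult}) and (\ref{mom}) with $p=2,3$. Successive approximations give a solution that is locally bounded in $L^1\cap L^2$. By uniqueness in $L^1$, this solution is $u$.

We have $|k^{-2}\cK u|\le Cb$, $\|\rho\|\le CaN$ and $|\rho|\le6N^2+8k^{1/2}N|u|$. By (\ref{mult}),
\begin{equation}\label{R2}
\|\cR\|\le C\kappa_{5/2}*b+C\kappa_2*(aN),\qquad\|\cR\|\le C\kappa_{5/2}*(b+N^2).
\end{equation}
By Lemma \ref{LLap} and (\ref{replace}), the condition on the data in (iii) is equivalent to $\|e^{-t\Gamma}u_0\|=O(t^{-\alpha})$.

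Suppose that it holds. By the Cauchy--Schwarz inequality, (ii) applies with $\sigma=\min(\alpha+\frac12,2)$, and (\ref{bfinal}) gives $b=O(t^{-\alpha})$. The first bound in (\ref{R2}) and Lemma \ref{Lconv}(b) give $N=O(t^{-\min(\alpha,2)})$. So $N^2=O(t^{-\alpha})$, and the second bound gives $N=O(t^{-\alpha})$.

Conversely, suppose that $N=O(t^{-\alpha})$. Since $b=O(t^{-1})$, the second bound in (\ref{R2}) gives $\|e^{-t\Gamma}u_0\|=O(t^{-\min(\alpha,1)})$. This is the claim if $\alpha\le1$. If $\alpha>1$, it shows that (ii) applies with $\sigma=3/2$. Then $b=O(t^{-5/2})$, and the same bound gives $\|e^{-t\Gamma}u_0\|=O(t^{-\alpha})$.
\end{proof}

\section{Appendix}

\subsection{The functions $\Gamma$, $K$ and $\cK$}

The behaviour of $\Gamma$ at zero and at infinity is known from \cite{Buot} and \cite{ET}. We need the following more precise form. Recall that $1+2n_\infty(k)=\coth k$.

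\begin{lemma}\label{LGK}
We have $\Gamma=\nu(g_\infty)$ and
\begin{gather}
0\le\Gamma(k)-\gamma k-k^5/15\le k^4/3,\label{Gam}\\
|K(k,y)|\le Cky\min(k,y),\qquad\|K(\cdot,y)\|\le Cy^2 .\label{Kb}
\end{gather}
\end{lemma}

\begin{proof}
A change of variables gives
\[
\Gamma=\sinh k\int_0^k\phi(k-x)\phi(x)dx+2\sinh k\int_0^\infty\phi(k+x)\phi(x)dx .
\]
By the addition formula for $\sinh$, this equals
\[
2\int_0^kx^2(k-x)^2(1+2n_\infty(x))dx+4\int_0^\infty x^2(k+x)^2\big(n_\infty(x)-n_\infty(k+x)\big)dx .
\]
This is $\nu(g_\infty)$, because
\begin{equation}\label{alg}
4(k+x)^2+4\sgn(k-x)(k-x)^2=16kx+8(k-x)_+^2 .
\end{equation}
So $\Gamma-\gamma k-k^5/15=8\int_0^k(k-x)^2g_\infty(x)dx$, and (\ref{Gam}) follows from $g_\infty(x)\le x/2$. Since $|\phi'(k)|\le Ce^{-k/2}$, we have $|K|\le Cky\min(k,y,1)e^{-|k-y|/2}$, which gives (\ref{Kb}).
\end{proof}

The following bounds are direct consequences of (\ref{Gam}):
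\begin{gather}
\begin{gathered}
\|k^2e^{-t\Gamma}\|+\sup_kk^{5/2}e^{-t\Gamma}\le C\kappa_{5/2}(t),\\
\sup_kk^2e^{-t\Gamma}\le C\kappa_2(t),\qquad\|k^2\Gamma^{-1}e^{-t\Gamma}\|\le C\kappa_{3/2}(t),
\end{gathered}\label{mult}\\
0\le e^{-\gamma kt}-e^{-t\Gamma}\le t(k^4+k^5)e^{-\gamma kt}\le Ct^{-3}\qquad(t\ge1).\label{replace}
\end{gather}

\begin{lemma}\label{LcK}
We have $Fu+2B(g_\infty,u)=-\Gamma u+\cK u$, where $\cK=\mu T\mu^{-1}$. The kernel of $\cK$ satisfies, for $p\ge0$,
\begin{gather}
|\cK(k,y)|\le Ck^2(y+y^2),\qquad\int k^{-2}|\cK(k,y)|dk\le C(y+y^3),\label{Kpt}\\
\int k^p|\cK(k,y)|dk\le\frac{8y^{p+5}}{(p+3)(p+4)(p+5)}+C_p(y+y^{p+2}).\label{Kp}
\end{gather}
\end{lemma}

\begin{proof}
Linearising (\ref{NL}) gives the multiplier $-\nu(g_\infty)=-\Gamma$ and the kernel $\cK=4k^2(y-k)_+^2+\cK_1$, where
\[
\cK_1=4k^2\big[g_\infty(|k-y|)+g_\infty(k+y)\big]-g_\infty(k)\big(16ky+8(k-y)_+^2\big).
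\]
By (\ref{alg}),
\[
\frac{\cK}{4k^2}=(k+y)^2\big[n_\infty(k+y)-n_\infty(k)\big]+(k-y)^2\big[\mathbf 1_{y>k}+n_\infty(|k-y|)-\sgn(k-y)n_\infty(k)\big].
\]
The two brackets equal $-\frac{\sinh y}{2\sinh k\sinh(k+y)}$ and $\frac{\sinh y}{2\sinh k\sinh|k-y|}$. Hence $\cK(k,y)=2\mu(k)K(k,y)/\mu(y)$.

Next, $16ky+8(k-y)_+^2=8k^2+\zeta$ with $0\le\zeta\le16ky$, so that
\[
\cK_1=4k^2\big[g_\infty(|k-y|)+g_\infty(k+y)-2g_\infty(k)\big]-\zeta g_\infty(k).
\]
We have $g_\infty\le C\min(k,1)e^{-k}$ and $|g_\infty'|\le Ce^{-k}$. Treating $y\le1$ and $y>1$ separately, we get
\[
|\cK_1|\le Ck^2\big(ye^{-k}+\min(y,1)e^{-|k-y|}\big).
\]
The bounds (\ref{Kpt}) and (\ref{Kp}) follow.
\end{proof}

\subsection{Two elementary estimates}

\begin{lemma}\label{LLap}
Let $0\le m\in L^1(\RR_+)$ and $c,\tau>0$. Then $\int e^{-ckt}m\,dk=O(t^{-\tau})$ as $t\to\infty$ if and only if $\int_0^rm=O(r^\tau)$ as $r\to0$. The same holds with $o$ in place of $O$. Moreover, $\int ke^{-ckt}m\,dk$ is always $o(t^{-1})$, and it is $O(t^{-1-\tau})$ under the above condition.
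\end{lemma}

\begin{proof}
The equivalence follows from
\[
e^{-c}\int_0^{1/t}m\le\int e^{-ckt}m\,dk=\int_0^\infty ce^{-cx}\Big(\int_0^{x/t}m\Big)dx .
\]
For the last assertions, use $ke^{-ckt}\le Ct^{-1}e^{-ckt/2}$.
\end{proof}

\begin{lemma}\label{Lconv}
Let $j>1$ and $0\le\tau\le j$, and let $y\ge0$ be locally integrable on $[0,\infty)$.

(a) If $y=O(t^{-\tau})$ as $t\to\infty$, then $\kappa_j*y=O(t^{-\tau})$. If $\tau<j$, the same holds with $o$. Moreover $\kappa_3*\kappa_j\le C\kappa_j$ for $j\le3$.

(b) Suppose that $y$ is locally bounded on $(0,\infty)$ and $y\le O(t^{-\tau})+\kappa_j*(\epsilon y)$, where $\epsilon(t)\ge0$ is bounded and tends to zero. Then $y=O(t^{-\tau})$.
\end{lemma}

\begin{proof}
For $t\ge2$,
\[
(\kappa_j*y)(t)\le Ct^{-j}\int_0^{t/2}y+C\sup_{[t/2,t]}y .
\]
This gives (a), since $\kappa_3*\kappa_j$ is bounded on $(0,2)$. In particular $\kappa_j*(1+t)^{-\tau}\le C_0(1+t)^{-\tau}$. For (b), choose $t_0$ large enough that $C_0\epsilon\le1/2$ on $[t_0,\infty)$. The part of the convolution that comes from $(0,t_0)$ is $O(t^{-j})$. So $S=\sup_{[t_0,t_1]}(1+t)^\tau y(t)$ satisfies $S\le C+S/2$, with $C$ independent of $t_1$.
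\end{proof}

\end{document}
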